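# When is the triangular decomposition of SLₙ skein algebras injective?

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Fix $n\ge2$ and put $m=\lfloor n/2\rfloor$. Let $\mathbb A=\mathbb Z[v^{\pm1}]$, $q=v^{2n}$, $[k]=(q^k-q^{-k})/(q-q^{-1})$ and $[k]!=[1]\cdots[k]$. Let $R$ be a commutative $\mathbb A$-algebra.

For a punctured bordered surface $\Sigma$, let $S(\Sigma)=S(\Sigma;R)$ be the stated $SL_n$ skein algebra of Lê and Sikora [LS]. Cutting along an ideal arc $c$ gives the splitting homomorphism
$$\Theta_c:S(\Sigma)\to S(\Sigma_c).$$
The two copies $a,b$ of $c$ give a right coaction $\Delta_a$ and a left coaction $\Delta_b$ of $O=O_q(SL_n)$ on $S(\Sigma_c)$. The image of $\Theta_c$ lies in
$$HH^0(S(\Sigma_c))=\{x:\Delta_ax=\mathrm{flip}\,\Delta_bx\}.$$
Cutting along all interior edges of a triangulation $\lambda$ gives the triangular decomposition $\Theta_\lambda$.

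### Known results

- For $n=2$, Lê [L, Theorem 1] constructed $\Theta_c$ and proved it injective over every ring. Costantino–Lê [CL] and Korinman–Quesney [KQ] showed that its image is $HH^0$. Higgins [Hi] treated $n=3$.
- For all $n$, Lê and Sikora proved that $\Theta_c$ is an isomorphism onto $HH^0$ if $\Sigma$ is *essentially bordered*, meaning that every component has nonempty boundary. They conjectured injectivity for all surfaces [LS, Conjecture 7.12].
- For $n\ge4$ and $\partial\Sigma=\emptyset$, only special cases were known; see the introduction of [W2]. Baseilhac–Faitg–Roche [BFR] identify the skein algebra with an algebra of invariants over a field of rational functions. Cremaschi–Douglas [CD] treat the annulus over $\mathbb C$, excluding finitely many roots of unity. Wang [W1] treats $v^{2n}=1$. (By Theorem A below, that result requires characteristic $0$ or greater than $m$.)

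### New results

We determine exactly when the conjecture holds.

**Theorem A.** *Let $\Sigma$ be a connected surface with empty boundary and at least one puncture, and let $c$ be an ideal arc.*

1. *If $[m]!$ is invertible in $R$, then $\Theta_c:S(\Sigma)\to HH^0(S(\Sigma_c))$ is an isomorphism. Moreover, $S(\Sigma)$ is a free $R$-module, and it is a domain if $R$ is.*
2. *If $[m]!$ is not invertible in $R$ and $\pi_1\Sigma\ne1$, there is $y\ne0$ in $S(\Sigma)$ with $\Theta_c(y)=0$ and $[m]!\,y=0$.*

For $n=2,3$ the hypothesis of (1) is empty, and we recover the theorems of Lê and Higgins. For every $n\geq 4$ the conjecture fails over $\mathbb Z[v^{\pm1}]$. Over $\mathbb C$ it holds if and only if $q^2$ is not a root of unity of order $2,\dots,m$.

The failure disappears if edges may be coloured by exterior powers. Let $\widehat S(\Sigma)$ be the skein algebra of ribbon graphs coloured by tensor products of quantum exterior powers of the vector representation. Coupons are labelled by intertwiners, and one imposes all relations that hold in a ball under Reshetikhin–Turaev evaluation. There is a natural map $S(\Sigma)\to\widehat S(\Sigma)$.

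**Theorem B.** *For $\Sigma,c$ as in Theorem A and **every** $R$, the map $\Theta_c$ factors through an algebra isomorphism $\widehat S(\Sigma)\cong HH^0(S(\Sigma_c))$. This algebra is a free $R$-module, and it is a domain if $R$ is.*

Lê's main application of splitting was the quantum trace. Lê and Yu [LY] constructed an extended $SL_n$ quantum trace $\mathrm{tr}_\lambda$ from $S(\Sigma)$ to a quantum torus. For $\partial\Sigma=\emptyset$ it is the ordinary quantum trace. They conjectured that it is injective [LY, §§1.2–1.3]. For general $n$, they proved this for essentially bordered surfaces without interior punctures.

**Theorem C.** *Let $R$ be a domain with a chosen $n$-th root of $v$, as in [LY]. For every triangulated punctured bordered surface, $\ker\mathrm{tr}_\lambda=\ker\Theta_\lambda$. Consequently:*

1. *$\mathrm{tr}_\lambda$ is injective for all essentially bordered surfaces, with interior punctures allowed.*
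2. *If $\Sigma$ is connected and $\partial\Sigma=\emptyset$, then $\mathrm{tr}_\lambda$ is injective if and only if $[m]!$ is invertible in $R$.*

We do not treat closed unpunctured surfaces, which have no ideal arcs. Nor do we treat the conjecture of [LY] on the *reduced* algebra of a surface with boundary.

Our use of tilting modules is inspired by work of Donkin [D1] and Zubkov [Z] on matrix invariants. The coend description of skein algebras is familiar from [BBJ, BFR]. The proof of Theorem C adapts the leading-term argument of [L].

## 2. Background

We write $x\doteq y$ if $x=\pm v^jy$ for some $j$. Put $\mathbb A_0=\mathbb A[1/[m]!]$. For a comodule $X$, let $X^{co}$ denote its coinvariants and $X^\vee$ its linear dual. By definition, $S(\Sigma;R)=S(\Sigma;\mathbb A)\otimes R$.

### 2.1 Webs

The web category $\mathcal W$ has as objects the *words* in $V,V^*$. Its morphisms are linear combinations of framed oriented tangles that may contain $n$-valent sources $s:\emptyset\to V^{\otimes n}$ and sinks $s':V^{\otimes n}\to\emptyset$. The edges at a vertex are cyclically ordered. Let $T$ be $q^{1/n}$ times the positive crossing. The relations are:

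- **(W1)** $T-T^{-1}=q-q^{-1}$.
- **(W2)** A positive kink equals $(-1)^{n-1}q^{n-1/n}$.
- **(W3)** A trivial circle equals $(-1)^{n-1}[n]$.
- **(W4)** $s\circ s'=(-q)^{\binom n2}a_n$, where $a_k=\sum_{\sigma\in \mathfrak S_k}(-q)^{-|\sigma|}T_\sigma$.

Here $|\sigma|$ is the length of $\sigma$, and $T_\sigma$ is the standard basis element of the Hecke algebra $H_k$. We have $a_kT_i=-q^{-1}a_k$ for $i<k$. When $\partial\Sigma=\emptyset$, these four relations define $S(\Sigma)$.

We use the following results of [LS].

**(S1)** There is a ribbon functor $RT$ from $\mathcal W$ to finite free right $O$-comodules, sending $V$ to the vector comodule. It gives the standard action of $H_k$ on $V^{\otimes k}$. Up to units, it sends $s$ and $s'$ to the inclusion of, and the projection onto, $\Lambda^nV\cong R$.

**(S2)** The boundary edges of $\Sigma$ give commuting coactions on $S(\Sigma)$, by splitting off bigons. Suppose the endpoints of a diagram $w$ on an edge $e$ are unstated, have heights monotone along $e$ in the direction fixed in [LS], and spell the word $X$. Assigning states defines a comodule map $\langle w\rangle:X\to S(\Sigma)$. Inserting a web $f$ in a collar of $e$ gives $\langle w\circ f\rangle=\langle w\rangle\circ RT(f)$.

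**(S3)** The algebra of the monogon is $R$. That of the bigon is $O$, with generators $u_{ij}$ given by stated arcs.

**(S4)** If $\Sigma$ is essentially bordered, it has a *saturated system* of disjoint arcs $b_1,\dots,b_g$. Each complementary region contains exactly one puncture. Regard bands around the arcs as bigons, and order heights monotonically along $\partial\Sigma$. This gives a linear isomorphism $O^{\otimes g}\cong S(\Sigma)$, so $S(\Sigma)$ is free. Either direction of monotonicity may be used, since reflection exchanges them.

**(S5)** Splittings along disjoint arcs commute. If $\Sigma$ is essentially bordered, the sequence
$$0\to S(\Sigma)\xrightarrow{\Theta_c} S(\Sigma_c)\xrightarrow{\Delta_a-\mathrm{flip}\,\Delta_b}S(\Sigma_c)\otimes O$$
is exact.

It suffices to know (S5) over domains. Indeed, over $\mathbb A$ the terms are free and the sequence is exact modulo every prime. So the last map has flat cokernel, and exactness survives every base change.

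We also use the following result of [LY, §1.7].

**(S6)** If $R$ is a domain and $\Sigma$ is essentially bordered, then $S(\Sigma)$ is a domain.

### 2.2 Tilting modules

For a finite sequence $\alpha$ with entries in $\{1,\dots,n\}$, put $\Lambda^\alpha=\bigotimes_i\Lambda^{\alpha_i}V$ and $|\alpha|=\sum_i\alpha_i$. Let $\mathcal F$ be the full category of comodules isomorphic to some $\Lambda^\alpha$. Since $(\Lambda^kV)^*\cong\Lambda^{n-k}V$, it is closed under tensor products and duals, and it contains all words.

For $r\geq n-1$, let $O_r\subset O$ be the span of the monomials of degree at most $r$ in the $u_{ij}$. Let $A(j)$ be the degree $j$ part of the quantum matrix bialgebra. The quantum determinant is central, grouplike, and a nonzero divisor over every field. Hence
$$O_r\cong\bigoplus_{r-n<j\le r}A(j)$$
as coalgebras, $O_r$ is finite free, and $O_r\subset O_{r+1}$ is a split inclusion of modules. The dual of $A(j)$ is the $q$-Schur algebra $S_q(n,j)$.

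We use the following standard facts. In (R1)–(R3), the ground ring is any field and $v$ is arbitrary.

**(R1)** The algebra $S_q(n,j)$ is quasi-hereditary. The module $\bigoplus_{|\alpha|=j}\Lambda^\alpha$ is *full tilting*: it is tilting, and every indecomposable tilting module is a summand [D2, §3.3; B]. Padding with factors $\Lambda^nV\cong R$ shows that $\bigoplus_{|\alpha|\le r}\Lambda^\alpha$ is a full tilting module for $O_r^\vee$.

**(R2)** A quasi-hereditary algebra $D$ has finite global dimension. Higher Ext groups between tilting modules vanish. For $q$-Schur algebras, the dimension of Hom between tilting modules depends only on their characters. If $M$ is full tilting and $E=\mathrm{End}_D(M)$, then $D\cong\mathrm{End}_E(M)$ and $\mathrm{Ext}^{>0}_E(M,M)=0$. See [D2, Appendix], [Ri] and [Mi].

**(R3)** If $|\alpha|=j$, every comodule map $\Lambda^\alpha\to V^{\otimes j}$ is the standard inclusion followed by an element of $H_j$. Every comodule map $V^{\otimes j}\to\Lambda^\alpha$ is an element of $H_j$ followed by the standard projection. This is a special case of the fullness statement in [B, Theorem 4].

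**(R4)** Over $\mathbb A$, and hence over $\mathbb A_0$, the kernel of $H_j\to\mathrm{End}(V^{\otimes j})$ is the ideal generated by $a_{n+1}$. It is zero for $j\le n$ [Hä].

**Lemma 1.** *Hom spaces in $\mathcal F$ over $\mathbb A$ are finitely generated projective and commute with every base change.*

*Proof.* For large $r$, the module $\mathrm{Hom}_O(X,X')$ is the kernel of a map of finite free modules
$$\mathrm{Hom}_{\mathbb A}(X,X')\to\mathrm{Hom}_{\mathbb A}(X,X'\otimes O_r).$$
By (R1) and (R2), this map has the same rank over every residue field. Since $\mathbb A$ is reduced, its cokernel is projective. Both claims follow. ∎

## 3. Local identities

Let $h_k\in\mathcal W(V^{\otimes k},V^{\otimes k})$ be the following planar web. Its $k$ inputs enter a sink, its $k$ outputs leave a source, and the two vertices are joined by $n-k$ parallel edges.

**Lemma 2.** *Over $\mathbb A$, we have $h_k\doteq[n-k]!\,a_k$ for $1\le k\le n$.*

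*Proof.* The web $h_k$ is obtained from $s\circ s'\doteq a_n$ by closing the last $n-k$ strands. We have
$$a_j=a_{j-1}\Big(1+\sum_{i=1}^{j-1}(-q)^{-i}T_{j-1}\cdots T_{j-i}\Big).$$
By (W2) and (W3), closing the last strand of $a_j$ gives
$$(-1)^{n-1}\Big([n]-\sum_{i=1}^{j-1}q^{n+1-2i}\Big)a_{j-1}\doteq[n-j+1]\,a_{j-1}.$$
Apply this for $j=n,\dots,k+1$. ∎

**Lemma 3.** *In $\mathcal W$ over $\mathbb A_0$, we have $a_{n+1}=0$.*

*Proof.* Work first over $\mathbb A$, and put $l=n-1-m$, so $0\le l\le m$. Consider the following planar web $V^{\otimes(n+1)}\to V$. The first $l+1$ inputs enter one sink, and the other $m+1$ enter a second sink. A source sends $m$ edges to the first sink, $l$ to the second, and one to the output. Grouping the source with either sink gives
$$(1\otimes s')(h_{l+1}\otimes1^{\otimes(m+1)})=(s'\otimes1)(1^{\otimes(l+1)}\otimes h_{m+1}).\tag{1}$$

In $H_{n+1}$, put $Z_j=a_nT_nT_{n-1}\cdots T_j$ for $1\le j\le n+1$, with $Z_{n+1}=a_n$. These elements are linearly independent. Put
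$$P=\sum_{j\le l+1}(-q)^jZ_j,\qquad P'=\sum_{j\ge l+2}(-q)^jZ_j.$$
Then $P+P'\doteq a_{n+1}$.

Write $a_{[i,j]}$ for the antisymmetrizer on strands $i,\dots,j$. Compose (1) with $s\otimes1$. By isotopy, $1\otimes s'\doteq(s'\otimes1)T_n\cdots T_1$. So Lemma 2 and (W4) give
$$[m]!\,Z_1a_{[1,l+1]}\doteq[l]!\,a_na_{[l+2,n+1]}\quad\text{in }\mathcal W.\tag{2}$$

We use the coset expansions
$$a_{[1,l+1]}\doteq a_{[2,l+1]}\sum_{i=0}^l(-q)^iT_1^{-1}\cdots T_i^{-1},\qquad
a_{[l+2,n+1]}\doteq a_{[l+2,n]}\sum_{j=l+2}^{n+1}(-q)^jT_n\cdots T_j.$$
The first follows from the usual expansion by applying the bar involution, which fixes antisymmetrizers up to units.

For $2\le i\le n$, the braid relations give $Z_1T_i=-q^{-1}Z_1$. Hence $Z_1a_{[2,l+1]}\doteq[l]!\,Z_1$. Also $a_na_{[l+2,n]}\doteq[m]!\,a_n$. Thus (2) says
$$[m]!\,[l]!\,(P-uP')=0\quad\text{in }\mathcal W$$
for some unit $u\in\mathbb A$.

Apply $RT$, whose target is torsion free. By (R4), the element $P-uP'$ of $H_{n+1}$ is a scalar multiple of $P+P'$. So $u=-1$. Since $[m]!\,[l]!$ is invertible in $\mathbb A_0$, the lemma follows. ∎

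Call a word *balanced* if it has equally many letters $V$ and $V^*$.

**Lemma 4.** *Over $\mathbb A_0$, the functor $RT$ is full. It is injective on $\mathcal W(\emptyset,Y)$ for balanced $Y$. Every object of $\mathcal F$ is a direct summand of a word.*

*Proof.* Braiding and bending strands reduce fullness to maps $V^{\otimes i}\to V^{\otimes j}$. These vanish unless $i\equiv j\pmod n$. Pad the shorter word with factors $\Lambda^nV$. Then (R3) and (S1) give surjectivity over each residue field. Lemma 1 and Nakayama's lemma give it over $\mathbb A_0$.

Injectivity reduces in the same way to endomorphisms of $V^{\otimes j}$. Such a web has equally many sinks and sources. Move them together in pairs and remove them by (W4). Relations (W1)–(W3) then reduce the resulting tangles to elements of $H_j$. Now apply (R4) and Lemma 3.

If $k\le m$, then $[k]!$ is invertible, so $\Lambda^kV$ is a summand of $V^{\otimes k}$. If $k>m$, then $\Lambda^kV\cong(\Lambda^{n-k}V)^*$ with $n-k\le m$. This proves the last claim. ∎

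## 4. Coinvariants commute with the coend

Fix $g\ge0$. For $X,X'\in\mathcal F^g$, let $Y(X,X')$ be the tensor product of $X_1,\dots,X_g,X_1'^*,\dots,X_g'^*$ in some fixed order. Define
$$Q=\int^{X\in\mathcal F^g}Y(X,X),\qquad C=\int^{X\in\mathcal F^g}Y(X,X)^{co}.$$
Explicitly, $Q$ is $\bigoplus_XY(X,X)$ modulo the relations $Y(f,1)z=Y(1,f)z$, for $f:X\to X'$ and $z\in Y(X,X')$. The module $C$ is defined in the same way using only coinvariant elements. We write $Q_R,C_R$ to indicate the ground ring.

Taking coinvariants is not right exact in general, so the following is not formal.

**Proposition 5.** *For every $R$, matrix coefficients give a linear isomorphism $Q\cong O^{\otimes g}$, and the natural map $C\to Q^{co}$ is an isomorphism. Moreover, $C_R=C_{\mathbb A}\otimes R$, and this module is free.*

*Proof.* Fix $r\ge n-1$. Put
$$M=\bigoplus_{|\alpha|\le r}\Lambda^\alpha,\qquad E=\mathrm{End}_O(M).$$
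Let $Y_r$ be $Y$ with $M$ in every argument. It is an $E^{\otimes g}$-bimodule, and both actions are by comodule maps. So its Hochschild complex
$$B_j=Y_r\otimes(E^{\otimes g})^{\otimes j}$$
is a complex of comodules, with trivial coaction on $E$.

Put $Q_r=H_0(B_\bullet)$ and $C_r=H_0(B_\bullet^{co})$. These are the coends over the objects $\Lambda^\alpha$ with $|\alpha|\le r$. Thus $Q=\varinjlim Q_r$ and $C=\varinjlim C_r$. Choose $r'\geq r$ such that $Y_r$ is a direct sum of comodules $\Lambda^\alpha$ with $|\alpha|\le r'$.

*Step 1: over a field, $B_\bullet$ resolves $O_r^{\otimes g}$.* For $g=1$, its homology is $\mathrm{Tor}^E_j(M^\vee,M)$, whose dual is $\mathrm{Ext}_E^j(M,M)$. By (R1) and (R2), this vanishes for $j>0$. For $j=0$, the matrix coefficient map $M^\vee\otimes_EM\to O_r$ is dual to the isomorphism $O_r^\vee\to\mathrm{End}_E(M)$. The Künneth formula gives the claim for all $g$. The order of the factors does not matter here, since the claim concerns only vector spaces.

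*Step 2: over a field, $C_r\cong Q_r^{co}$.* Regard the complex as one of modules over $D=O_{r'}^\vee$. The trivial comodule $\mathbf1$ and all the $B_j$ are tilting, so $\mathrm{Ext}_D^{>0}(\mathbf1,B_j)=0$.

Let $K_j=\ker(B_j\to B_{j-1})$, where $B_{-1}=Q_r$. Step 1 gives exact sequences $0\to K_{j+1}\to B_{j+1}\to K_j\to0$. Hence
$$\mathrm{Ext}_D^1(\mathbf1,K_j)\cong\mathrm{Ext}_D^{1+d}(\mathbf1,K_{j+d})$$
for all $d\geq0$. The right side vanishes for large $d$, because $D$ has finite global dimension. Therefore $B_1^{co}\to B_0^{co}\to Q_r^{co}\to0$ is exact.

*Step 3: arbitrary rings.* We use the following fact. Suppose a complex $U'\to U\to U''$ of finitely generated projective $\mathbb A$-modules is exact over every residue field. Then it is exact after every base change, and both maps have projective cokernel. To see this, localize and split off contractible summands until both differentials vanish modulo the maximal ideal. The remaining middle term must be zero.

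By Lemma 1, the modules $B_j$ and $B_j^{co}$ are finitely generated projective and commute with base change. Apply the fact first to $B_1\to B_0\to O_r^{\otimes g}\to0$. This gives $Q_r\cong O_r^{\otimes g}$ over every $R$. Then apply it at both middle terms of
$$B_1^{co}\to B_0^{co}\to Q_r\xrightarrow{\ x\mapsto\Delta x-x\otimes1\ }Q_r\otimes O_{r'}.$$
This shows that $C_r\cong Q_r^{co}$ over every $R$, compatibly with base change. It also shows that $C_r$ is a direct summand of $Q_r$ over $\mathbb A$. Passing to the direct limit proves everything except freeness.

Over $\mathbb A$, the inclusions $C_r\subset Q_r\subset Q_{r+1}$ split, so $C_r\subset C_{r+1}$ splits. Thus $C_{\mathbb A}$ is a direct sum of finitely generated projective $\mathbb Z[v^{\pm1}]$-modules. Such modules are free [Sw]. ∎

## 5. Proofs of Theorem A(1) and Theorem B

Choose a trivial ideal arc bounding a monogon disjoint from $c$. Cutting off the monogon leaves a connected surface $\Sigma^\circ$ with one boundary edge $e$. By (S3), splitting gives an algebra map
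$$\iota:S(\Sigma)\to S(\Sigma^\circ),$$
which simply pushes webs off the monogon. In this section, coinvariants refer to $e$.

Choose a saturated system of oriented arcs $b_1,\dots,b_g$ in $\Sigma^\circ$. For a tuple of words $X$, let $w(X)$ be the diagram obtained by cabling each $b_i$ by $X_i$. Its endpoints spell the balanced word $Y(X,X)$, where the order of the factors is the order of the band ends along $e$. We use this order in §4.

Every web can be pushed into the union of the bands and a collar of $e$. Its vertices, crossings and turnbacks can then be slid into the collar. So every web has the form $w(X)\circ f$, with $f$ in the collar.

**Lemma 6.** *For every $R$, the maps $\langle w(X)\rangle$ induce a comodule isomorphism $\psi:Q\to S(\Sigma^\circ)$.*

*Proof.* Work first over $\mathbb A_0$. A coend is unchanged by adjoining direct summands of objects. So, by Lemma 4, we may compute $Q$ and $C$ using words alone. Morphisms between words are represented by webs, which slide along the bands. By (S2), $\psi$ is therefore a well-defined comodule map.

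Under (S4), the map $\langle w(X)\rangle$ is a tensor product of maps $\varphi_{X_i}$. Here, for a word $U$, the map $\varphi_U:U^*\otimes U\to O$ assigns states to parallel strands in a bigon. Put $\beta_U=\epsilon\circ\varphi_U$, where $\epsilon$ is the counit.

The pairing $\beta_U$ is perfect. If the height orders on the two edges matched, it would be the Kronecker pairing of states. Changing the height order inserts a braid, which acts invertibly by (S2). Sliding webs along the band shows that the resulting linear isomorphism $U^*\cong U^\vee$ is natural in $U$. Finally, colinearity gives
$$\varphi_U(\xi\otimes x)=\sum\beta_U(\xi\otimes x_{(0)})\,x_{(1)}.$$
Thus, up to this natural isomorphism, $\psi$ is the matrix coefficient map. It is bijective by Proposition 5.

Now $Q_{\mathbb A}$ and $S(\Sigma^\circ;\mathbb A)$ are free, so they embed in their localizations over $\mathbb A_0$. Each is spanned by the images of the integral modules $Y(X,X)$, with $X$ a tuple of words. For $Q_{\mathbb A}$, this holds because matrix coefficients of the $V^{\otimes j}$ span $O$. For the skein algebra, it follows from (S4). Hence $\psi$ restricts to an isomorphism over $\mathbb A$, and we may change base to $R$. ∎

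**Lemma 7.** *If $[m]!$ is invertible in $R$, then $\iota:S(\Sigma)\to S(\Sigma^\circ)^{co}$ is an isomorphism. For every $R$, the map $\iota$ factors through an algebra isomorphism $\widehat S(\Sigma)\cong S(\Sigma^\circ)^{co}$.*

*Proof.* Work over $\mathbb A_0$, and define $\gamma:C\to S(\Sigma)$ as follows. For a tuple of words $X$ and $z\in Y(X,X)^{co}$, choose $f\in\mathcal W(\emptyset,Y(X,X))$ with $RT(f)(1)=z$. By Lemma 4, $f$ exists and is unique. Put $\gamma(z)=w(X)\circ f$.

By fullness, the coend relations are realized by sliding webs along bands, so $\gamma$ is well defined. It is surjective because every web has this form. By (S2), $\iota\gamma$ is the composite
$$C\xrightarrow{\ \cong\ } Q^{co}\xrightarrow{\ \psi\ }S(\Sigma^\circ)^{co},$$
which is an isomorphism. Hence $\gamma$ and $\iota$ are isomorphisms. By Proposition 5, the coinvariants commute with base change. This proves the first claim.

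For the second claim, placing $z$ in a coupon defines a surjection $\widehat\gamma:C_{\mathbb A}\to\widehat S(\Sigma;\mathbb A)$.

Over $\mathbb A_0$, the algebra $\widehat S$ can be computed using only words as colours, since all colours are summands of words. Replacing coupons by webs then defines an algebra map
$$j:\widehat S(\Sigma;\mathbb A_0)\to S(\Sigma^\circ;\mathbb A_0).$$
It is well defined: any ball can be dragged into the collar, where by (S2) only the $RT$-value of its contents matters.

The composite $j\widehat\gamma$ is the restriction of $\psi$ to $C_{\mathbb A}$. So it is injective, with image $S(\Sigma^\circ;\mathbb A)^{co}$. This proves the second claim over $\mathbb A$. Both sides commute with base change, by Lemma 1 and Proposition 5. ∎

**Completion of the proofs.** Let $\Sigma_c^\circ$ be $\Sigma^\circ$ cut along $c$. Both $\Sigma^\circ$ and $\Sigma_c$ are essentially bordered. So (S5) gives isomorphisms
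$$\Theta_c^\circ:S(\Sigma^\circ)\to HH^0(S(\Sigma_c^\circ)),\qquad
\iota':S(\Sigma_c)\to S(\Sigma_c^\circ)^{co}.$$
The first respects the coaction at $e$. The second respects the coactions at the two copies of $c$. Since $O$ is flat, they identify $S(\Sigma^\circ)^{co}$ and $HH^0(S(\Sigma_c))$, respectively, with the same subalgebra
$$HH^0(S(\Sigma_c^\circ))\cap S(\Sigma_c^\circ)^{co}.$$
As $\iota'\Theta_c=\Theta_c^\circ\iota$, Lemma 7 gives the isomorphisms in Theorems A(1) and B. Freeness follows from Proposition 5. The domain property follows from (S6) applied to $\Sigma^\circ$. ∎

## 6. Proof of Theorem A(2)

Suppose $[m]!$ is not invertible in $R$. Then there are a quotient field $\Bbbk=R/\mathfrak m$ and an integer $2\le\ell\le m$ with $[\ell]=0$ in $\Bbbk$. In particular, $q^\ell=\pm1$ in $\Bbbk$. Put $N=n-\ell$, so that $\ell\le N<n$.

### 6.1 A torsion element

In the annulus $\mathcal A$, let $\hat a_k^+$ and $\hat a_k^-$ be the closures of $a_k$ running in the two directions.

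Consider the planar web with one source and one sink, joined by $N$ edges going one way around $\mathcal A$ and by $\ell$ edges going the other way. It is both the positive closure of $h_N$ and the negative closure of $h_\ell$. Lemma 2 gives $[\ell]!\,\hat a_N^+=u\,[N]!\,\hat a_\ell^-$ for a unit $u\in\mathbb A$. Since $\ell\le N$, we may define
$$y=\hat a_N^+-u\,\frac{[N]!}{[\ell]!}\,\hat a_\ell^-\in S(\mathcal A;\mathbb A).$$
Then $[\ell]!\,y=0$. We show that $y$ is nonzero over $\Bbbk$, using an invariant of the smaller rank $N$.

### 6.2 A lattice of symmetric functions

Put $t=q^{-2}$. For a weakly decreasing $\mu\in\mathbb Z^N$, let $P_\mu(x_1,\dots,x_N;t)$ be the Hall–Littlewood Laurent polynomial. These polynomials are linearly independent. Their symmetrization formula [M, III.2] gives
$$P_{\mu+(1^N)}=x_1\cdots x_N\,P_\mu,\qquad P_\mu(x^{-1})=P_{(-\mu_N,\dots,-\mu_1)}(x).$$
Let $d_i(\mu)$ be the number of parts equal to $i$. Define
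$$b_\mu=\prod_{i\ne0}[d_i(\mu)]!,\qquad L=\bigoplus_\mu\mathbb A\,b_\mu P_\mu.$$
The module $L$ is graded by total degree and contains $1$. Write $P_r=P_{(r,0,\dots,0)}$.

**Lemma 8.** *For $r\ge1$, the module $L$ is stable under multiplication by $P_r(x)$ and by $P_r(x^{-1})$.*

*Proof.* The Pieri rule [M, III (5.7), (5.8)] states that
$$(1-t)P_rP_\mu=\sum_\nu\ \prod_{i\in I}\big(1-t^{d_i(\nu)}\big)\,P_\nu .$$
Here $\nu/\mu$ runs over horizontal $r$-strips, and $I=\{i:d_i(\nu)=d_i(\mu)+1\}$. The set $I$ is nonempty, and $d_i(\nu)\le d_i(\mu)$ for $i\notin I$. The rule extends from $\mu$ with $N$ positive parts to all $\mu$ by shifting.

So the coefficient of $P_\nu$ in $P_r\,b_\mu P_\mu$ is divisible by $b_\mu\prod_{i\in I}[d_i(\nu)]$, and hence by $b_\nu$. The claim for $P_r(x^{-1})$ follows because $x\mapsto x^{-1}$ preserves $L$. ∎

For an oriented link diagram $D$ in $\mathcal A$, let $\chi(D)$ be its annular $\mathfrak{gl}_N$ invariant. It is obtained by cutting along a radius and taking the trace of the $U_q(\mathfrak{gl}_N)$ tangle operator composed with $\mathrm{diag}(x_1,\dots,x_N)$. It is multiplicative under stacking and satisfies
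$$\chi(D_+)-\chi(D_-)=(q-q^{-1})\chi(D_0).$$
A positive kink contributes $q^N$, and a trivial circle contributes $[N]$. By Ram's Frobenius formula [Ra], the closure of the positive braid $\sigma_1\cdots\sigma_{r-1}$ has value $q^{r-1}P_r(x^{\pm1})$, with the sign given by its direction.

These closures generate the annular HOMFLY skein algebra [T], and the spanning argument involves no division. Indeed, crossing changes make the components layered, and make each monotone in height starting from an outermost point. Each component is then, up to framing, one of these closures or a trivial circle. The error terms have fewer crossings. Lemma 8 therefore gives $\chi(D)\in L$ for every $D$.

### 6.3 Detecting $y$

Put $\varepsilon=(-1)^{n-1}q^\ell=\pm1\in\Bbbk$. Define a function $F$ from webs in the thickened annulus to $L\otimes_{\mathbb A}\Bbbk$ as follows. It is zero on every web that has a vertex. On a link diagram with writhe $w$ and $p$ components, put
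$$F(D)=\chi(D)\otimes q^{-w/n}\varepsilon^{p+w}.$$

We check that $F$ respects the relations. If there is a vertex outside the ball where a relation is applied, both sides vanish. Otherwise:

- (W1) holds because $p+w$ has the same parity in all three terms.
- (W2) holds because $\varepsilon q^{N-1/n}=(-1)^{n-1}q^{n-1/n}$.
- (W3) holds because $[n]=q^\ell[N]+q^{-N}[\ell]$, so $\varepsilon[N]=(-1)^{n-1}[n]$ in $\Bbbk$.
- In (W4), the left side maps to zero. On the right side, the parity of $p+w$ is independent of $\sigma$. So that side maps to a multiple of the $\chi$-value of a diagram containing the Hecke antisymmetrizer on $n$ strands. This value is already zero in $L$, since $n>N$.

Thus $F$ is defined on $S(\mathcal A;\Bbbk)$. The element $F(\hat a_N^+)$ is a unit multiple of the class of
$$[N]!\,x_1\cdots x_N=b_{(1^N)}P_{(1^N)}.$$
This is a basis vector of $L$, so its class in $L\otimes\Bbbk$ is nonzero. It has degree $N$, whereas $F(\hat a_\ell^-)$ has degree $-\ell$. Hence $F(y)\ne0$, and $y\ne0$ in $S(\mathcal A;R)$.

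### 6.4 General surfaces

If $\pi_1\Sigma\ne1$, then $\Sigma\times(0,1)$ is an open handlebody of positive genus. View it as a thickened disc with holes, and fill all the holes but one. This gives orientation-preserving embeddings
$$\mathcal A\times(0,1)\to\Sigma\times(0,1)\to\mathcal A\times(0,1)$$
whose composite is isotopic to the identity. So the image of $y$ in $S(\Sigma;R)$ is nonzero.

That image comes from an element of $S(\Sigma;\mathbb A)$ killed by $[\ell]!$. Since $S(\Sigma_c;\mathbb A)$ is free by (S4), $\Theta_c$ kills this element over $\mathbb A$, and hence over $R$. ∎

## 7. Proof of Theorem C

We recall the construction in [LY]. A *bad arc* is a corner arc at a boundary puncture whose states, read in a fixed rotational direction around the puncture, satisfy $i<j$. The reduced skein algebra is the quotient by the ideal generated by bad arcs. For a triangle, the reduced algebra embeds in a quantum torus [LY, §1.5].

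Let $\Sigma'$ be the disjoint union of the triangles of $\lambda$. Let $\overline{\mathrm{tr}}$ be the resulting map from $S(\Sigma')$ to the tensor product of their tori.

The extended trace is defined by attaching a triangle to each boundary edge of $\Sigma$. Strands are continued across that triangle around one of its corners, and one then splits into triangles and applies the reduced trace of each. The chosen corner lies at the same end of every boundary edge, with respect to the boundary orientation.

Let $\kappa$ be the map on the bigon algebra obtained by placing the bigon at this corner and applying the reduced trace. It is an algebra map that kills the bad arcs at the corresponding vertex of the bigon. For a set $J$ of edges of $\Sigma'$, put
$$\mathrm{tr}^J=(\overline{\mathrm{tr}}\otimes\kappa^{\otimes J})\circ\Delta_J,$$
where $\Delta_J$ splits off a bigon along each edge in $J$. Let $\partial$ be the set of edges coming from $\partial\Sigma$. Then
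$$\mathrm{tr}_\lambda=\mathrm{tr}^\partial\circ\Theta_\lambda.$$
When $J$ consists of all edges, $\mathrm{tr}^{\rm all}$ is the extended trace of $\Sigma'$. It is injective by [LY, §1.4], since $\Sigma'$ is essentially bordered and has no interior punctures.

It suffices to prove the following.

**Claim.** *If $x\in S(\Sigma')$ satisfies the $HH^0$ condition at every interior edge of $\lambda$, and $\mathrm{tr}^\partial(x)=0$, then $x=0$.*

Since $S(\Sigma')$ is free, we may replace $R$ by its field of fractions.

*Gradings.* Let $\Pi=\mathbb Z^n/\mathbb Z(1,\dots,1)$, with standard generators $e_i$. Grade $O$ by $\Pi\times\Pi$, with $\deg u_{ij}=(e_i,e_j)$. Restricting the coaction at an edge to the diagonal torus grades $S(\Sigma')$ by $\Pi$.

Stated diagrams are homogeneous, so the ideal $\ker\overline{\mathrm{tr}}$ generated by bad arcs is homogeneous. Also, $\Delta_\partial$ preserves the gradings at edges outside $\partial$. Hence $\ker\mathrm{tr}^\partial$ is homogeneous for those gradings.

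*One interior edge.* Let $a,b$ be the two copies of an interior edge $c$. The $HH^0$ condition, restricted to the torus, shows that $x=\sum_\mu x_\mu$, where $x_\mu$ has degree $\mu$ at both $a$ and $b$. Taking the part of that condition whose $O$-factor has bidegree $(\nu,\mu)$ gives
$$(\Delta_ax_\mu)_{\nu,\mu}=\mathrm{flip}\,(\Delta_bx_\nu)_{\nu,\mu}.\tag{3}$$

The boundary orientations of $a$ and $b$ are opposite along $c$, so their chosen corners lie at opposite ends of $c$. Thus $\kappa$ kills the $u_{ij}$ with $i<j$ on one side, and those with $i>j$ on the other. We treat the case where the first side is $a$; in the other case, reverse the order defined below. Put
$$O^a=O/(u_{ij}:i<j),\qquad O^b=O/(u_{ij}:i>j).$$
Order $\Pi$ by declaring $e_i-e_j$ positive for $i>j$. The bidegrees $(\nu,\mu)$ occurring in $O^a$ satisfy $\nu\ge\mu$, and those in $O^b$ satisfy $\nu\le\mu$.

In either quotient, the diagonal entries commute and have product $1$. So the part of bidegree $(\mu,\mu)$ is spanned by one diagonal monomial $u^\mu$, which has counit $1$.

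Suppose $x_\nu=0$ for all $\nu>\mu$. By (3), we have $(\Delta_ax_\mu)_{\nu,\mu}=0$ and $(\Delta_bx_\mu)_{\mu,\nu}=0$ for $\nu>\mu$. So only bidegree $(\mu,\mu)$ survives in the quotients, and the counit axiom gives
$$\Delta_ax_\mu=x_\mu\otimes u^\mu\ \text{ in }S(\Sigma')\otimes O^a,\qquad
\Delta_bx_\mu=u^\mu\otimes x_\mu\ \text{ in }O^b\otimes S(\Sigma').\tag{4}$$

*All interior edges.* Suppose $x\ne0$. Decompose $x$ by its degrees at all interior edges. Let $z\ne0$ be a component whose multidegree is maximal in the product order. By homogeneity of the kernel, $\mathrm{tr}^\partial(z)=0$.

The coactions at one interior edge preserve the degrees at the others. So we may apply the preceding argument with the other degrees fixed, and (4) holds for $z$ at every interior edge. Therefore
$$\mathrm{tr}^{\rm all}(z)=\mathrm{tr}^\partial(z)\otimes\bigotimes_{e\notin\partial}\kappa(u^{\mu_e})=0,$$
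where $\mu_e$ is the degree of $z$ at $e$. This contradicts the injectivity of $\mathrm{tr}^{\rm all}$, and proves the claim.

Thus $\ker\mathrm{tr}_\lambda=\ker\Theta_\lambda$. Part (1) follows from (S5). For part (2), a triangulable connected surface with empty boundary has nontrivial fundamental group, and it becomes essentially bordered after one cut. So $\ker\Theta_\lambda=\ker\Theta_c$ for any edge $c$ of $\lambda$, and Theorem A applies. ∎
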